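# The Substitution Calculus $s_e$ Does Not Terminate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The calculus $\lambda s_e$ of Kamareddine and Ríos adds six transition rules to the explicit substitution calculus $\lambda s$ in order to obtain confluence on open terms. The termination of its substitution part $s_e$ has been open since 1997. We show that $s_e$ does not terminate, even on closed simply typed terms. We also classify the 64 extensions of $\lambda s$ by transition rules. Exactly the 48 that omit $\sigma\sigma$ or $\varphi\sigma$ have a terminating substitution part, and exactly the same ones preserve strong normalization. Both properties are also restored by deleting one boundary case of $\varphi\sigma$ from $\lambda s_e$. The termination proofs treat pending substitutions as abbreviations at fixed positions of an environment, as in Guidi's system $\lambda\delta$.

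## 1 Introduction

The goal of this paper is to decide whether the rules that carry out substitutions in $\lambda s_e$ terminate. We answer in the negative and identify the rule instances responsible.

Subsection 1.1 recalls the problem, and Subsection 1.2 explains the method and lists the results. Section 2 contains the definitions and Section 3 the theorems. Section 4 closes with some open issues.

### 1.1 Background and Motivations

A calculus of explicit substitutions [Abadi et al. 1991] splits a $\beta$-step into one step that creates a substitution and many steps that carry it out. The steps of the second kind implement a total operation, so one expects them to terminate in whatever order they are applied. One also expects *preservation of strong normalization* (PSN): a $\beta$-strongly normalizable $\lambda$-term should have no infinite reduction in the refined calculus.

For the calculi considered here, the earlier results are as follows.

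- **The basic calculus.** The calculus $\lambda s$ has PSN and its substitution part $s$ terminates [Kamareddine and Ríos 1995]. It is not confluent on terms with metavariables.

- **The confluent extension.** The calculus $\lambda s_e$ is confluent on such terms [Kamareddine and Ríos 1997], which makes it usable for higher-order unification [Ayala-Rincón and Kamareddine 2001]. Kamareddine and Ríos proved that $s_e$ is weakly normalizing and left its termination open. They also report Zantema's result that the rule $\sigma\sigma$ terminates on its own. Simply typed $\lambda s_e$ is weakly normalizing [Arbiser et al. 2007].

- **The failure of PSN.** Melliès [1995] showed that composing substitutions can destroy PSN, and Guillaume [2000] showed that this happens in $\lambda s_e$. Their infinite reductions keep contracting $\beta$-redexes, so they do not decide the termination of the substitution rules. Indeed, those rules do terminate in the calculus studied by Melliès.

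Later calculi recover PSN with a different syntax or different rules [David and Guillaume 2001; Kesner 2009]. To our knowledge, the question about $s_e$ itself has remained unanswered.

### 1.2 Outline

Our treatment of environments resembles the design of $\lambda\delta$ [Guidi 2009]. There a $\beta$-step turns an abstraction into an abbreviation, and the same items build both terms and environments. Each abbreviation is read in the part of the environment that precedes it, and the reduction rules are designed to respect the positions of the entries. Normalization is proved for terms paired with environments, by means of arities. A similar point of view applies to $\lambda s_e$.

**Operators as edits of an environment.** The term $a\,\sigma^j b$ inserts an abbreviation for $b$ at position $j$ of the environment of $a$. The term $\varphi^i_k a$ hides $i-1$ entries after position $k$.

**The boundary case.** In $\varphi^i_k(a\,\sigma^{k+1}b)$ the abbreviation sits exactly where entries were hidden. The rule $\varphi\sigma$ moves it across them, so that they come into the scope of $b$. A substitution for a hidden entry can then enter $b$, even if it contains a copy of $b$. This is the kind of self-embedding found by Melliès. We drive it with a pending variable lookup in place of a $\beta$-redex.

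**Weighted environments.** In the other direction, we stamp each entry with the total weight of that entry and of everything in its scope, hidden entries included. Without the boundary case, no rule increases the resulting weight of a term. Weights are monotone functionals in the tradition of Gandy [1980] and de Vrijer [1987], and arities show that they are finite.

The main results are:

- $s_e$ does not terminate: Theorem 2(1);
- the divergence persists in every system between $\lambda s$ and $\lambda s_e$ that is confluent on open terms: Theorem 2(3);
- termination and PSN hold without the boundary case of $\varphi\sigma$, and also without $\sigma\sigma$: Theorem 8(1, 2);
- the extensions of $\lambda s$ by transition rules are completely classified: Theorem 8(3).

The negative results need only Subsections 2.1, 2.2 and 3.1.

## 2 The Description of $\lambda s_e$

Subsections 2.1 and 2.2 recall the calculus of Kamareddine and Ríos [1997]. The remaining subsections define the notions used in the termination proofs.

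### 2.1 The Language

**Definition 1 (terms).** Let $X$ range over metavariables, and let $n,i,j\ge1$ and $k\ge0$. The terms are

$$a,b ::= X \mid \mathbf n \mid a\,b \mid \lambda a \mid a\,\sigma^j b \mid \varphi^i_k a ,$$

where $\mathbf n$ is a de Bruijn index. A term is *pure* if it contains no metavariable, no $\sigma$ and no $\varphi$. We say *open terms* to stress that metavariables are allowed.

**Definition 2 (spine, head and components).** Every term is uniquely obtained by applying a sequence of operators $(-)\,\sigma^j b$ and $\varphi^i_k(-)$ to a metavariable, an index, an application or an abstraction. The sequence is the *spine* of the term, and the term to which it is applied is the *head*. The *components* are the arguments $b$ of the $\sigma$-operators on the spine, together with the immediate subterms of the head.

### 2.2 Reduction

**Definition 3 (the rules).** The following rules apply in every context.

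| Name | Redex | Reductum | Condition |
|---|---|---|---|
| gen | $(\lambda a)\,b$ | $a\,\sigma^1 b$ | |
| $\sigma\lambda$ | $(\lambda a)\,\sigma^j b$ | $\lambda(a\,\sigma^{j+1}b)$ | |
| $\sigma$app | $(a_1a_2)\,\sigma^j b$ | $(a_1\sigma^j b)(a_2\,\sigma^j b)$ | |
| $\sigma$des | $\mathbf n\,\sigma^j b$ | $\mathbf n$ if $n<j$; $\varphi^j_0b$ if $n=j$; $\mathbf{n-1}$ if $n>j$ | |
| $\varphi\lambda$ | $\varphi^i_k(\lambda a)$ | $\lambda(\varphi^i_{k+1}a)$ | |
| $\varphi$app | $\varphi^i_k(a_1a_2)$ | $(\varphi^i_ka_1)(\varphi^i_ka_2)$ | |
| $\varphi$des | $\varphi^i_k\mathbf n$ | $\mathbf n$ if $n\le k$; $\mathbf{n+i-1}$ if $n>k$ | |
| $\sigma\sigma$ | $(a\,\sigma^ib)\,\sigma^jc$ | $(a\,\sigma^{j+1}c)\,\sigma^i(b\,\sigma^{j-i+1}c)$ | $i\le j$ |
| $\sigma\varphi_1$ | $(\varphi^i_ka)\,\sigma^jb$ | $\varphi^{i-1}_ka$ | $k<j<k+i$ |
| $\sigma\varphi_2$ | $(\varphi^i_ka)\,\sigma^jb$ | $\varphi^i_k(a\,\sigma^{j-i+1}b)$ | $k+i\le j$ |
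| $\varphi\sigma$ | $\varphi^i_k(a\,\sigma^jb)$ | $(\varphi^i_{k+1}a)\,\sigma^j(\varphi^i_{k+1-j}b)$ | $j\le k+1$ |
| $\varphi\varphi_1$ | $\varphi^i_k(\varphi^j_la)$ | $\varphi^j_l(\varphi^i_{k+1-j}a)$ | $l+j\le k$ |
| $\varphi\varphi_2$ | $\varphi^i_k(\varphi^j_la)$ | $\varphi^{j+i-1}_la$ | $l\le k<l+j$ |

The system $s$ consists of the six rules from $\sigma\lambda$ to $\varphi$des. The last six are the *transition rules*, and $s_e$ is $s$ together with them. A prefix $\lambda$, as in $\lambda s$ and $\lambda s_e$, adds the rule gen.

**Definition 4 (the safe subsystems).** A *boundary instance* is an instance of $\varphi\sigma$ with $j=k+1$. The system $s^0$ is $s_e$ without $\sigma\sigma$. The system $s^1$ is $s_e$ without the boundary instances.

### 2.3 Weighted Environments and Their Operators

Let $\overline{\mathbb N}=\mathbb N\cup\{\infty\}$, with $0\cdot\infty=0$. The inverse limit construction [Scott 1972; Smyth and Plotkin 1982] gives a complete lattice $D$ with an order isomorphism

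$$D\cong[\,\overline{\mathbb N}\times D^\omega\to\overline{\mathbb N}\,],$$

where the right side is the lattice of Scott-continuous functions, ordered pointwise. We identify the two sides.

The elements of $D$ are *values* and those of $D^\omega$ are *stacks*. We write $v;\pi$ for the stack with first element $v$ and remainder $\pi$. The least value is $0$ and the least stack is $\bar0$. The *size* of a value $d$ is $|d|=d(0,\bar0)$.

Informally, $d(h,\pi)$ is the cost of using a term with arguments $\pi$ under pending substitutions of total weight $h$.

The next definitions depend on a parameter $\varepsilon\in\{0,1\}$, which selects the system $s^\varepsilon$.

**Definition 5 (environments).** An environment is a sequence

$$E=(m;\ (d_1,w_1),(d_2,w_2),\dots)$$

with $d_n\in D$, with $m,w_n\in\overline{\mathbb N}$, and with $\varepsilon m\ge w_1\ge w_2\ge\cdots$. We call $m=m(E)$ the *mass*, $(d_n,w_n)$ the $n$-th *entry*, and $w_n$ its *stamp*. Environments form a complete lattice under the pointwise order, with least element $O$.

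For $\varepsilon=0$ all stamps are $0$.

**Definition 6 (operators on environments).** Let $E$ be as above.

1. (load) $E+h$ has mass $m+h$ and the entries of $E$.
2. (scope) $E_{\ge j}$ has mass $w_j$ and the entries of $E$ from the $j$-th on.
3. (declaration) $\mathrm{push}(d,E)$ has mass $m+|d|$. Its first entry is $(d,\varepsilon(m+|d|))$, followed by the entries of $E$.
4. (abbreviation) $\mathrm{ins}_j(d,E)$ has mass $m+|d|$. The stamps of entries $1,\dots,j-1$ are raised by $\varepsilon|d|$, and $(d,w_j+\varepsilon|d|)$ is inserted as the new $j$-th entry.
5. (hiding) $\mathrm{del}^i_k(E)$ has mass $m$. Entries $k+1,\dots,k+i-1$ are deleted and the others are unchanged.

Hiding lowers neither the mass nor the remaining stamps. A hidden entry thus leaves a trace, much as an excluded entry does in Guidi's extension $\chi\lambda\delta$.

### 2.4 Weight Assignment

A second parameter $\theta\in\{0,1\}$ says whether gen is allowed. We put $\theta d=d$ if $\theta=1$, and $\theta d=0$ otherwise.

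**Definition 7 (weights).** We define $[\![a]\!]E\pi\in\overline{\mathbb N}$ by recursion on $a$, together with the *closure* $\langle a,E\rangle\in D$ given by

$$\langle a,E\rangle(h,\pi)=[\![a]\!](E+h+1)\,\pi .$$

With $E$ as in Definition 5, the clauses are:

$$
\begin{aligned}
[\![X]\!]E\pi&=m\\
[\![\mathbf n]\!]E\pi&=m+d_n(m,\pi)\\
[\![\lambda a]\!]E(v;\pi)&=1+[\![a]\!]\,\mathrm{push}(v,E)\,\pi\\
[\![a\,b]\!]E\pi&=|d|+[\![a]\!]E(\theta d;\pi)&&\text{where } d=\langle b,E\rangle\\
[\![a\,\sigma^jb]\!]E\pi&=[\![a]\!]\,\mathrm{ins}_j(d,E)\,\pi&&\text{where } d=\langle b,E_{\ge j}\rangle\\
[\![\varphi^i_ka]\!]E\pi&=[\![a]\!]\,\mathrm{del}^i_k(E)\,\pi .
\end{aligned}
$$

The *weight* of $a$ is $\mu(a)=[\![a]\!]O\bar0$.

Addition, evaluation, currying and the operators of Definition 6 are Scott-continuous. By induction, $[\![a]\!]$ is therefore continuous in $(E,\pi)$. In particular it is monotone, and closures belong to $D$.

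### 2.5 Arity Assignment

In order to cover all strongly normalizable $\lambda$-terms, we allow a variable to have several arities. Our arities are thus intersection types.

**Definition 8 (arities).** Arities are given by $L::=o\mid A\to L$, where $A$ is a nonempty finite set of arities. A context is an infinite sequence $\Gamma=(A_1,A_2,\dots)$ of such sets. We write $\Gamma\vdash a:A$ when $\Gamma\vdash a:L$ for every $L\in A$. The rules are:

1. $\Gamma\vdash X:L$ for every $L$, and $\Gamma\vdash\mathbf n:L$ for $L\in A_n$.
2. If $(A,A_1,A_2,\dots)\vdash a:L$, then $\Gamma\vdash\lambda a:A\to L$.
3. If $\Gamma\vdash a:A\to L$ and $\Gamma\vdash b:A$, then $\Gamma\vdash a\,b:L$.
4. If $(A_j,A_{j+1},\dots)\vdash b:A$ and $(A_1,\dots,A_{j-1},A,A_j,\dots)\vdash a:L$, then $\Gamma\vdash a\,\sigma^jb:L$.
5. If $(A_1,\dots,A_k,A_{k+i},\dots)\vdash a:L$, then $\Gamma\vdash\varphi^i_ka:L$.

Simple typing is the case in which every set is a singleton.

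**Definition 9 (finiteness candidates).** We define sets of stacks $P(L)$ and sets of values $C(L)$ by recursion on $L$, writing $C(A)=\bigcap_{L\in A}C(L)$:

$$
\begin{aligned}
P(o)&=\{\bar0\},\qquad P(A\to L)=\{v;\pi\mid v\in C(A),\ \pi\in P(L)\},\\
C(L)&=\{d\mid d(h,\pi)<\infty\text{ for all }h<\infty\text{ and }\pi\in P(L)\}.
\end{aligned}
$$

## 3 The Theory of $\lambda s_e$

We give the infinite reduction in Subsection 3.1. We then study weights (Subsection 3.2) and arities (Subsection 3.3), and derive the termination results (Subsection 3.4). Subsection 3.5 gives a second counterexample.

### 3.1 Results on Divergence

We use the abbreviations

$$a[b]=a\,\sigma^1b,\qquad {\uparrow}a=\varphi^2_0a,\qquad \Delta(a)=(\mathbf 2\,\sigma^2a)[a],$$

and write $\to^n$ for exactly $n$ steps.

**Theorem 1 (main properties of $\Delta$).** The following hold for all terms $x,y,z$, using only the rules $\sigma\sigma$, $\varphi\sigma$, $\sigma$des and $\varphi$des.

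1. (lookup) $\Delta(x)\to({\uparrow}x)[x]$.
2. (commutation with lifting) ${\uparrow}\Delta(x)\to^3\Delta({\uparrow}x)$.
3. (commutation with substitution) $\Delta(x)[y]\to^3\Delta(x[y])$.
4. (descent) $({\uparrow}(x[y]))[z]$ reduces in two steps to a term containing $({\uparrow}y)[z]$.

*Proof.* Clause (1) is $\sigma$des with $n=j=2$.

Clause (2) applies $\varphi\sigma$ twice and then $\varphi$des:

$$
\varphi^2_0\big((\mathbf2\,\sigma^2x)[x]\big)
\to\big(\varphi^2_1(\mathbf2\,\sigma^2x)\big)[{\uparrow}x]
\to\big((\varphi^2_2\mathbf2)\,\sigma^2{\uparrow}x\big)[{\uparrow}x]
\to(\mathbf2\,\sigma^2{\uparrow}x)[{\uparrow}x].
$$

Clause (3) applies $\sigma\sigma$ twice and then $\sigma$des. With $u=x[y]$:

$$
\big((\mathbf2\,\sigma^2x)[x]\big)[y]
\to\big((\mathbf2\,\sigma^2x)\,\sigma^2y\big)[u]
\to\big((\mathbf2\,\sigma^3y)\,\sigma^2u\big)[u]
\to(\mathbf2\,\sigma^2u)[u].
$$

Clause (4) applies $\varphi\sigma$ and then $\sigma\sigma$:

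$$
({\uparrow}(x[y]))[z]\to\big((\varphi^2_1x)[{\uparrow}y]\big)[z]\to\big((\varphi^2_1x)\,\sigma^2z\big)\big[({\uparrow}y)[z]\big].\qquad\square
$$

All three uses of $\varphi\sigma$ are boundary instances.

**Theorem 2 (divergence).**

1. ($s_e$ does not terminate) For every term $a$, the term $\Delta(\Delta(a))$ has an infinite reduction that uses only $\sigma\sigma$, $\varphi\sigma$, $\sigma$des and $\varphi$des.
2. (the divergent term is reachable) Let $I=\lambda\mathbf1$ and $K=\lambda\lambda\mathbf2$. The pure term $K(KII)(KII)$ reduces in $\lambda s$ to $\Delta(\Delta(I))$. Both terms are closed and simply typed.
3. (confluence forces divergence) Let $R\supseteq\lambda s$ be a set of first-order rewrite rules in which no left-hand side is an abstraction. Suppose that every normal form of $\lambda s_e$ is $R$-normal and that $R$ is confluent on open terms. Then $\Delta(\Delta(a))$ has an infinite $R$-reduction, and $R$ does not have PSN.

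*Proof.* For clause (1), put $t_0=\Delta(a)$ and $t_{n+1}=({\uparrow}a)[t_n]$. By Theorem 1(1),

$$\Delta(t_n)\to({\uparrow}t_n)[t_n].$$

For $p\ge1$, Theorem 1(4) shows that $({\uparrow}t_p)[t_n]$ reduces to a term containing $({\uparrow}t_{p-1})[t_n]$. After $n$ such descents we have a subterm $({\uparrow}t_0)[t_n]$. By Theorem 1(2, 3),

$$({\uparrow}t_0)[t_n]=({\uparrow}\Delta(a))[t_n]\to^3\Delta({\uparrow}a)[t_n]\to^3\Delta(({\uparrow}a)[t_n])=\Delta(t_{n+1}).$$

So $\Delta(t_n)$ reduces in $2n+7$ steps to a term containing $\Delta(t_{n+1})$. Starting from $\Delta(t_0)=\Delta(\Delta(a))$ gives an infinite reduction.

For clause (2), apply the following reduction to the two inner terms $KII$ and then to the whole term:

$$K\,x\,x\to((\lambda\mathbf2)[x])\,x\to(\lambda(\mathbf2\,\sigma^2x))\,x\to\Delta(x).$$

If $x$ has a simple type, then $Kxx$ and $\Delta(x)$ have the same type.

For clause (3), the proof of Theorem 1 uses four instances $l_p\to r_p$ of transition rules:

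$$
\begin{aligned}
l_1&=(X[Y])[Z],& r_1&=(X\sigma^2Z)[Y[Z]],\\
l_2&=(X\sigma^2Y)\,\sigma^2Z,& r_2&=(X\sigma^3Z)\,\sigma^2(Y[Z]),\\
l_3&={\uparrow}(X[Y]),& r_3&=(\varphi^2_1X)[{\uparrow}Y],\\
l_4&=\varphi^2_1(X\sigma^2Y),& r_4&=(\varphi^2_2X)\,\sigma^2{\uparrow}Y.
\end{aligned}
$$

In $\lambda s$, the term $((\lambda X)Y)[Z]$ reduces to both $l_1$ and $r_1$, and ${\uparrow}((\lambda X)Y)$ reduces to both $l_3$ and $r_3$. Now replace $X$ by $\lambda X$ in these two conversions and move the operators under the abstraction. This shows that $\lambda l_2$ is $\lambda s$-convertible to $\lambda r_2$, and $\lambda l_4$ to $\lambda r_4$.

The terms $r_1,\lambda r_2,r_3,\lambda r_4$ are normal in $\lambda s_e$, hence in $R$. By confluence, $l_1,\lambda l_2,l_3,\lambda l_4$ reduce to them in $R$. No rule of $R$ applies at the root of an abstraction, so $l_p\to_R^+r_p$ for all four $p$. The reductions of clauses (1) and (2) can therefore be carried out in $R$. Since $K(KII)(KII)$ is $\beta$-strongly normalizable, PSN fails. $\square$

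### 3.2 Results on the Weight Assignment

We first record how the operators on environments commute.

**Theorem 3 (main properties of environments).**

1. (load) $(E+h)_{\ge j}=E_{\ge j}$, and both $\mathrm{ins}_j(d,-)$ and $\mathrm{del}^i_k$ commute with $(-)+h$.
2. (declaration) $\mathrm{push}(v,E)_{\ge j+1}=E_{\ge j}$, and
$$\mathrm{push}(v,\mathrm{ins}_j(d,E))=\mathrm{ins}_{j+1}(d,\mathrm{push}(v,E)),\qquad \mathrm{push}(v,\mathrm{del}^i_kE)=\mathrm{del}^i_{k+1}\mathrm{push}(v,E).$$
3. (two abbreviations) If $i\le j$ and $\varepsilon=1$, then
$$\mathrm{ins}_i(d,\mathrm{ins}_j(e,E))=\mathrm{ins}_{j+1}(e,\mathrm{ins}_i(d,E)),$$
$$\mathrm{ins}_i(d,E)_{\ge j+1}=E_{\ge j}=(E_{\ge i})_{\ge j-i+1},\qquad \mathrm{ins}_j(e,E)_{\ge i}=\mathrm{ins}_{j-i+1}(e,E_{\ge i}).$$
4. (abbreviation among the hidden entries) If $k<j<k+i$, then $\mathrm{del}^i_k\,\mathrm{ins}_j(d,E)\ge\mathrm{del}^{i-1}_kE$.
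5. (abbreviation beyond the hidden entries) If $k+i\le j$, then
$$\mathrm{del}^i_k\,\mathrm{ins}_j(d,E)=\mathrm{ins}_{j-i+1}(d,\mathrm{del}^i_kE),\qquad(\mathrm{del}^i_kE)_{\ge j-i+1}=E_{\ge j}.$$
6. (abbreviation in front of the hidden entries) If $j\le k$, or if $j=k+1$ and $\varepsilon=0$, then
$$\mathrm{ins}_j(d,\mathrm{del}^i_kE)=\mathrm{del}^i_{k+1}\mathrm{ins}_j(d,E),\qquad(\mathrm{del}^i_kE)_{\ge j}=\mathrm{del}^i_{k+1-j}(E_{\ge j}).$$
7. (two hidings) $\mathrm{del}^j_l\,\mathrm{del}^i_kE$ equals $\mathrm{del}^i_{k+1-j}\mathrm{del}^j_lE$ if $l+j\le k$, and equals $\mathrm{del}^{j+i-1}_lE$ if $l\le k<l+j$.

*Proof.* In every clause, counting positions shows that the two sides list the same values in the same order. It remains to compare masses and stamps.

Clause (1) holds because scope, abbreviation and hiding never compute a stamp from the mass. In clause (2), the stamp of $v$ is $\varepsilon(m+|d|+|v|)$ on both sides of the first displayed equation, and $\varepsilon(m+|v|)$ on both sides of the second. The remaining data agree directly.

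In the first equation of clause (3), both sides raise the mass and $w_1,\dots,w_{i-1}$ by $|d|+|e|$, and raise $w_i,\dots,w_{j-1}$ by $|e|$. Both give $d$ the stamp $w_i+|d|+|e|$ and $e$ the stamp $w_j+|e|$. The next two equations concern unchanged entries. In the last equation both masses are $w_i+|e|$, also when $i=j$. This is where $\varepsilon=1$ is needed.

In clause (4), the left side differs only by increments to the mass and to the first $k$ stamps. In clause (5), entry $j$ of $E$ becomes entry $j-i+1$ of $\mathrm{del}^i_kE$, so both sides use the stamp $w_j$.

In clause (6), the left sides use the $j$-th stamp of $\mathrm{del}^i_kE$ and the right sides use $w_j$. These agree if $j\le k$. If $j=k+1$ they are $w_{k+i}$ and $w_{k+1}$, which agree when $\varepsilon=0$.

In clause (7) no mass or stamp changes. $\square$

For $r\in\{0,1\}$ we write $a\succeq_r a'$ when $[\![a]\!]E\pi\ge r+[\![a']\!]E\pi$ for all $E$ and $\pi$.

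**Theorem 4 (main properties of weights).**

1. (the mass is counted) $[\![a]\!]E\pi\ge m(E)$.
2. (strict monotonicity) If $E\ge F$ and $m(E)\ge r+m(F)$, then $[\![a]\!]E\pi\ge r+[\![a]\!]F\pi$.
3. (size of a closure) $|\langle b,E\rangle|\ge1+\mu(b)$.
4. (components are lighter) If $b$ is a component of $a$, then $\mu(a)\ge1+\mu(b)$.
5. (compatibility) The relation $\succeq_r$ is closed under contexts.

*Proof.* Clauses (1) and (2) are proved by induction on $a$. For metavariables and indices, the mass is a summand and the rest is monotone. For $\lambda$, $\sigma$ and $\varphi$, the environment passed to the body depends monotonically on $E$. Its mass is $m(E)$ plus a quantity that is monotone in $E$, so the induction hypothesis applies. For an application, use monotonicity in the closure of the argument, and then the induction hypothesis for the function.

Clause (3) is clause (2) applied to $E+1\ge O$.

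For clause (4), unfolding the spine gives $\mu(a)=[\![c]\!]E\bar0$, where $c$ is the head of $a$. The mass of $E$ is the sum of the sizes of one closure for each $\sigma$-argument on the spine. Clauses (1) and (3) settle these components. If $c$ is an abstraction, use the summand $1$ and monotonicity. If $c$ is an application, use clause (3) and monotonicity.

For clause (5), let $a\succeq_ra'$. The contexts $\lambda(-)$, $(-)\,b$, $(-)\,\sigma^jb$ and $\varphi^i_k(-)$ are immediate. In the other two, the closures $d$ and $d'$ of $a$ and $a'$ satisfy $d\ge d'$ and $|d|\ge r+|d'|$. For $b\,(-)$, the summand $|d|$ gives the result. For $b\,\sigma^j(-)$, apply clause (2) to $\mathrm{ins}_j(d,E)\ge\mathrm{ins}_j(d',E)$. $\square$

**Theorem 5 (reduction does not increase the weight).**

1. (substitution steps) If $a\to a'$ in $s^\varepsilon$, then $a\succeq_0a'$. If the rule is $\sigma$des, then $a\succeq_1a'$.
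2. (generation steps) If $\theta=1$ and $a\to a'$ by gen, then $a\succeq_1a'$.

*Proof.* By Theorem 4(5) it suffices to consider steps at the root. We use the letters of Definition 3. Theorem 3(1) gives

$$\langle a\,\sigma^jb,E\rangle=\big\langle a,\mathrm{ins}_j(\langle b,E_{\ge j}\rangle,E)\big\rangle,\qquad \langle\varphi^i_ka,E\rangle=\langle a,\mathrm{del}^i_kE\rangle.\tag{$*$}$$

Clause (1) is proved by cases on the rule.

- *Rules $\sigma$app and $\varphi$app.* The two sides have equal interpretations by $(*)$.

- *Rules $\sigma\lambda$ and $\varphi\lambda$.* They have equal interpretations by Theorem 3(2).

- *Rule $\varphi$des.* Both sides look up the same value at the same mass.

- *Rule $\sigma$des.* Let $d=\langle b,E_{\ge j}\rangle$ and $m'=m+|d|$, so that $m'\ge m+1$. If $n\ne j$, both sides look up the same value, the redex at mass $m'$ and the reductum at mass $m$. If $n=j$, the redex has interpretation $m'+[\![b]\!](E_{\ge j}+m'+1)\pi$. The reductum has interpretation $[\![b]\!](\mathrm{del}^j_0E)\pi$, and $E_{\ge j}+m'+1\ge\mathrm{del}^j_0E$. In both cases $\succeq_1$ holds.

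- *Rule $\sigma\sigma$.* Here $\varepsilon=1$. Let $e=\langle c,E_{\ge j}\rangle$ and $d=\langle b,\mathrm{ins}_j(e,E)_{\ge i}\rangle$. The redex evaluates $a$ in $\mathrm{ins}_i(d,\mathrm{ins}_j(e,E))$. By $(*)$ and Theorem 3(3),
$$\langle b\,\sigma^{j-i+1}c,E_{\ge i}\rangle=d,\qquad\langle c,\mathrm{ins}_i(d,E)_{\ge j+1}\rangle=e.$$
So the reductum evaluates $a$ in $\mathrm{ins}_{j+1}(e,\mathrm{ins}_i(d,E))$, which is the same environment.

- *Rule $\sigma\varphi_1$.* Use Theorem 3(4) and monotonicity.

- *Rule $\sigma\varphi_2$.* By Theorem 3(5), both sides form the same closure of $b$ and evaluate $a$ in the same environment.

- *Rule $\varphi\sigma$.* The instances in $s^\varepsilon$ are those covered by Theorem 3(6). Its second equation and $(*)$ give $\langle b,(\mathrm{del}^i_kE)_{\ge j}\rangle=\langle\varphi^i_{k+1-j}b,E_{\ge j}\rangle$. Its first equation then shows that both sides evaluate $a$ in the same environment.

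- *Rules $\varphi\varphi_1$ and $\varphi\varphi_2$.* Use Theorem 3(7).

For clause (2), let $d=\langle b,E\rangle$ and $d'=\langle b,E_{\ge1}\rangle$. Since $E\ge E_{\ge1}$, we have $d\ge d'$. Since $\varepsilon m\ge w_1$, it follows that $\mathrm{push}(d,E)\ge\mathrm{ins}_1(d',E)$. Hence

$$[\![(\lambda a)\,b]\!]E\pi=|d|+1+[\![a]\!]\,\mathrm{push}(d,E)\,\pi\ \ge\ 1+[\![a\,\sigma^1b]\!]E\pi.\qquad\square$$

### 3.3 Results on the Arity Assignment

Clause (2) below follows Tait's method [1967]. Clause (3) is a classical result [Pottinger 1980], and we include its usual proof for our presentation of arities.

**Theorem 6 (finiteness of weights).**

1. (all terms) If $\theta=0$, every term has finite weight.
2. (terms with an arity) If $\theta=1$, every term with an arity has finite weight.
3. (existence of arities) Every $\beta$-strongly normalizable pure term has an arity.

*Proof.* The value $0$ lies in every $C(L)$, so $\bar0$ lies in every $P(L)$. Consequently every member of a set $C(L)$ has finite size.

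For clause (1), call $E$ *good* if its mass is finite and all its values lie in $C(o)$. We prove by induction on $a$ that $[\![a]\!]E\bar0<\infty$ for every good $E$.

If $E$ is good, so are $E+h$ for finite $h$, $E_{\ge j}$ and $\mathrm{del}^i_kE$. So are $\mathrm{push}(d,E)$ and $\mathrm{ins}_j(d,E)$ for $d\in C(o)$. The induction hypothesis therefore puts the closures of proper subterms in $C(o)$. Since $\theta=0$, every recursive call has the stack $\bar0$, and each clause of Definition 7 gives a finite number. Finally, $O$ is good.

For clause (2), write $E\models\Gamma$ if $m(E)<\infty$ and $d_n\in C(A_n)$ for all $n$. We prove by induction on the derivation that

$$\Gamma\vdash a:L,\quad E\models\Gamma,\quad\pi\in P(L)\quad\text{imply}\quad[\![a]\!]E\pi<\infty.$$

Because $E+h+1\models\Gamma$ for finite $h$, this statement also yields $\langle a,E\rangle\in C(L)$.

Metavariables and indices are immediate. For an abstraction of arity $A\to L$, the stack is $v;\pi$ with $v\in C(A)$ and $\pi\in P(L)$. Then $|v|$ is finite, and $\mathrm{push}(v,E)$ satisfies the extended context.

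For an application, the closure $d$ of the argument lies in $C(A)$. Thus $|d|<\infty$ and $d;\pi\in P(A\to L)$, and the induction hypothesis applies to the function.

For $a\,\sigma^jb$, we have $E_{\ge j}\models(A_j,A_{j+1},\dots)$ because $w_j\le m$. So $d=\langle b,E_{\ge j}\rangle\in C(A)$, and $\mathrm{ins}_j(d,E)$ satisfies the context of $a$. For $\varphi^i_ka$, the environment $\mathrm{del}^i_kE$ satisfies the context of $a$.

Clause (2) follows by taking $E=O$ and $\pi=\bar0$.

For clause (3) we use named variables. Enlarging the sets in a context preserves derivability, so finitely many derivations can be put in a common context. We argue by induction on the length of the longest $\beta$-reduction, and then on size.

The case $\lambda x.b$ is immediate. For $x\,b_1\cdots b_n$, take arities $L_p$ for the $b_p$, and add $\{L_1\}\to\cdots\to\{L_n\}\to o$ to the set of $x$.

For $(\lambda x.b)\,c\,c_1\cdots c_n$, the induction hypothesis gives derivations for $b[x:=c]\,c_1\cdots c_n$ and for $c$ in a common context $\Gamma$. Let $L$ be the arity of $b[x:=c]$ in the first derivation. Let $A$ consist of the arities given there to the substituted copies of $c$, together with one arity of $c$. Then $\Gamma\vdash c:A$ and $\Gamma,x:A\vdash b:L$. So $(\lambda x.b)\,c$ has arity $L$ and can replace $b[x:=c]$ in the first derivation. $\square$

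### 3.4 Results on Termination

Most rules leave the weight unchanged. We control them by looking at the spine.

**Theorem 7 (finite weight implies termination).**

1. (spines stabilize) In an $s_e$-reduction without $\sigma$des, only finitely many steps have their redex rooted on the spine of the whole term.
2. (normalization) If $\mu(a)<\infty$, then $a$ is strongly normalizable in $s^\varepsilon$. If moreover $\theta=1$, then $a$ is strongly normalizable in $\lambda s^\varepsilon$.

*Proof.* For clause (1), consider the spine as a list of symbols $\sigma^j$ and $\varphi^i_k$, innermost first. A step not rooted on the spine takes place in a component and leaves this list unchanged. A step rooted on the spine either shortens the list or makes one of the following exchanges.

| Rule | Before (inner, outer) | After (inner, outer) | Condition |
|---|---|---|---|
| $\sigma\sigma$ | $\sigma^i,\ \sigma^j$ | $\sigma^{j+1},\ \sigma^i$ | $i\le j$ |
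| $\sigma\varphi_2$ | $\varphi^i_k,\ \sigma^j$ | $\sigma^{j-i+1},\ \varphi^i_k$ | $k+i\le j$ |
| $\varphi\sigma$ | $\sigma^j,\ \varphi^i_k$ | $\varphi^i_{k+1},\ \sigma^j$ | $j\le k+1$ |
| $\varphi\varphi_1$ | $\varphi^j_l,\ \varphi^i_k$ | $\varphi^i_{k+1-j},\ \varphi^j_l$ | $l+j\le k$ |

It suffices to exclude an infinite sequence of exchanges. Give $\sigma^j$ the *key* $2j-1$ and $\varphi^i_k$ the key $2k$. Every exchange strictly raises the inner key of the pair, so the list of keys increases lexicographically.

To bound the keys, define the *height* of an occurrence of $\sigma^j$ or $\varphi^i_k$ as $j$ or $k$, respectively, plus the number of $\sigma$-symbols further inside. Suppose that $q$ such symbols lie further inside than the exchanged pair. In the four rows, the old outer heights are $q+j+1$, $q+j$, $q+k+1$ and $q+k$. In each row, both new heights are at most this number. The other heights do not change. So the keys stay bounded, and there are only finitely many exchanges.

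For clause (2), suppose that some term of finite weight has an infinite reduction. Choose such a term $a$ of least weight. By Theorem 5 and minimality, every term in that reduction has weight $\mu(a)$. Hence the reduction uses neither $\sigma$des nor gen.

By clause (1), from some term $a'$ onwards all steps take place inside components. There are finitely many components, so one component $b$ of $a'$ has an infinite reduction. Theorem 4(4) gives $\mu(b)<\mu(a')=\mu(a)$, a contradiction. $\square$

**Theorem 8 (main termination results).**

1. (termination) The systems $s^0$ and $s^1$ terminate on all open terms.
2. (strong normalization) In $\lambda s^0$ and in $\lambda s^1$, every term with an arity is strongly normalizable. Both calculi have PSN.
3. (classification) For a subset $T$ of the six transition rules, the following are equivalent:
   - (a) $s\cup T$ terminates;
   - (b) $\lambda s\cup T$ has PSN;
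   - (c) every simply typed term is strongly normalizable in $\lambda s\cup T$;
   - (d) $T$ does not contain both $\sigma\sigma$ and $\varphi\sigma$.

*Proof.* Clause (1) follows from Theorems 6(1) and 7(2), with $\theta=0$. Clause (2) follows from Theorems 6(2, 3) and 7(2), with $\theta=1$.

For clause (3), if (d) holds then $s\cup T$ is contained in $s^0$ or in $s^1$, and the previous clauses give (a), (b) and (c). If (d) fails, Theorem 2(1, 2) refutes all three. $\square$

### 3.5 A Further Example

The reduction of Theorem 2 uses the rules for indices. The next result shows that the transition rules also diverge without any rule of $s$.

**Theorem 9 (divergence of the transition rules alone).** Let $c=(({\uparrow}X)[X])[X]$. Then $({\uparrow}c)[c]$ has an infinite reduction that uses only $\sigma\sigma$, $\sigma\varphi_2$, $\varphi\sigma$ and $\varphi\varphi_1$.

*Proof.* Put $u=\varphi^2_1X$ and $p=u[{\uparrow}X]$. Apply $\varphi\sigma$ twice, then $\varphi\varphi_1$, $\sigma\sigma$ and $\sigma\varphi_2$:

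$${\uparrow}c\to^2((\varphi^2_2{\uparrow}X)[u])[{\uparrow}X]\to(({\uparrow}u)[u])[{\uparrow}X]\to(({\uparrow}u)\,\sigma^2{\uparrow}X)[p]\to({\uparrow}p)[p].$$

The last two rules also give $(({\uparrow}p)[p])[t]\to^2({\uparrow}(p[t]))[p[t]]$ for every $t$.

Put $t_0=c$ and $t_{n+1}=p[t_n]$. Then $({\uparrow}c)[t_n]\to^7({\uparrow}t_{n+1})[t_{n+1}]$. Applying Theorem 1(4) $n+1$ times produces a term containing $({\uparrow}c)[t_{n+1}]$, and the process repeats. $\square$

## 4 Conclusions and Future Work

The calculus $s_e$ does not terminate. The cause is the interaction of $\sigma\sigma$ with the boundary case of $\varphi\sigma$, which moves an abbreviation across hidden entries of its environment. Removing either one restores termination and PSN. By Theorem 2(3), neither removal keeps confluence on open terms. The known weak normalization and confluence theorems are unaffected, but a normalizer for $s_e$ must restrict the order in which it applies the rules.

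### 4.1 Open Issues

We do not know whether strong normalizability of a given term in $s_e$ is decidable.

Theorem 2(3) assumes that the normal forms of $\lambda s_e$ are kept. It leaves open whether some extension of $\lambda s$ with different normal forms can combine PSN with confluence on open terms.

The proofs here have not been machine-checked.

## References

Abadi, M., Cardelli, L., Curien, P.-L., and Lévy, J.-J. 1991. Explicit substitutions. *J. Funct. Program.* 1, 4.

Arbiser, A., Kamareddine, F., and Ríos, A. 2007. The weak normalization of the simply typed $\lambda s_e$-calculus. *Logic J. IGPL* 15, 2.

Ayala-Rincón, M. and Kamareddine, F. 2001. Unification via the $\lambda s_e$-style of explicit substitutions. *Logic J. IGPL* 9, 4.

David, R. and Guillaume, B. 2001. A $\lambda$-calculus with explicit weakening and explicit substitution. *Math. Struct. Comput. Sci.* 11, 1.

Gandy, R. O. 1980. Proofs of strong normalization. In *To H. B. Curry: Essays on Combinatory Logic, Lambda Calculus and Formalism*. Academic Press.

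Guidi, F. 2009. The formal system $\lambda\delta$. *ACM Trans. Comput. Logic* 11, 1. First version on arXiv, November 2006.

Guillaume, B. 2000. The $\lambda s_e$-calculus does not preserve strong normalisation. *J. Funct. Program.* 10, 4.

Kamareddine, F. and Ríos, A. 1995. A $\lambda$-calculus à la de Bruijn with explicit substitutions. In *PLILP'95*, LNCS 982.

Kamareddine, F. and Ríos, A. 1997. Extending a $\lambda$-calculus with explicit substitution which preserves strong normalisation into a confluent calculus on open terms. *J. Funct. Program.* 7, 4.

Kesner, D. 2009. A theory of explicit substitutions with safe and full composition. *Log. Methods Comput. Sci.* 5, 3:1.

Melliès, P.-A. 1995. Typed $\lambda$-calculi with explicit substitutions may not terminate. In *TLCA'95*, LNCS 902.

Pottinger, G. 1980. A type assignment for the strongly normalizable $\lambda$-terms. In *To H. B. Curry: Essays on Combinatory Logic, Lambda Calculus and Formalism*. Academic Press.

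Scott, D. 1972. Continuous lattices. In *Toposes, Algebraic Geometry and Logic*, LNM 274.

Smyth, M. B. and Plotkin, G. D. 1982. The category-theoretic solution of recursive domain equations. *SIAM J. Comput.* 11, 4.

Tait, W. W. 1967. Intensional interpretations of functionals of finite type I. *J. Symbolic Logic* 32, 2.

de Vrijer, R. 1987. Exactly estimating functionals and strong normalization. *Indag. Math.* 49.
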